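# Minimal clusters with infinitely many chambers exist in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$ and $\sum_i v_i^{(n-1)/n}<\infty$. We prove that there is a least-perimeter way to enclose and separate the volumes $v_1,v_2,\dots$ in $\mathbb R^n$. The summability condition is necessary, and the result was previously known only for $n=2$. We also prove that every minimizer is bounded, has open chambers, and has a closed boundary whose area equals its perimeter. The main step is a density estimate whose constants do not depend on the number of chambers.

## 1. Introduction

Throughout, $n\ge 2$, $\alpha=(n-1)/n$ and $\mathcal H=\mathcal H^{n-1}$. The set of points where $E$ has density $t$ is $E^{(t)}$.

A *partition* $\mathcal E=(E_i)_{i\ge0}$ is a sequence of disjoint measurable sets, called chambers, covering $\mathbb R^n$ up to a null set. Chambers may be empty. Its perimeter in an open set $\Omega$ is
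$$P(\mathcal E;\Omega)=\tfrac12\sum_{i\ge0}P(E_i;\Omega),\qquad P(\mathcal E)=P(\mathcal E;\mathbb R^n).$$
Its *boundary* $\partial\mathcal E$ is the closed set of points $x$ such that no ball centred at $x$ is essentially contained in a single chamber.

A *cluster* is a partition whose total volume $\sum_{i\ge1}|E_i|$ is finite; $E_0$ is its exterior. It is *minimal* if its perimeter is finite and least among clusters with the same volumes $v_i=|E_i|$, $i\geq1$. By the isoperimetric inequality and the example of disjoint balls, a cluster of finite perimeter with volumes $v_i$ exists exactly when $\sum v_i^\alpha<\infty$. The problem is whether a minimal one then exists.

### Previous results

- For finitely many chambers, Almgren [1] proved existence, boundedness and almost everywhere regularity; see also [7, Chapters 29–30]. The constants in this theory depend on the number of chambers and on the cluster.
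- For infinitely many chambers, Novaga, Paolini, Stepanov and Tortorelli [11] proved that *generalized* minimizers exist. These live in countably many disjoint copies of $\mathbb R^n$.
- The same authors [12] solved the problem for $n=2$. They found one minimizer that is bounded, has connected boundary, and satisfies $\mathcal H^1(\partial\mathcal E)=P(\mathcal E)$. As they point out, their proof uses two facts available only in the plane: length bounds the diameter of a connected set, and Gołąb's theorem.

To my knowledge, existence was open for every $n\ge3$.

### New results

**Theorem 1.** *Let $n\ge2$, $v_i\ge0$ and $0<\sum_{i\ge1}v_i^\alpha<\infty$.*

*(a) There is a minimal cluster in $\mathbb R^n$ with volumes $(v_i)$. It can be chosen with connected boundary.*

*(b) For every minimal cluster $\mathcal E$ with these volumes, the set $\mathbb R^n\setminus E_0^{(1)}$ is bounded, every $E_i^{(1)}$ is open, and $\mathcal H(\partial\mathcal E)=P(\mathcal E)$.*

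The next bound does not depend on the number of chambers or on a lower bound for their volumes.

**Theorem 2.** *Let $w_i\geq0$ and $\sum w_i^\alpha<\infty$. There is $D=D(n,w)$ such that every minimal cluster with finitely many nonempty chambers, total volume $V>0$, and $|E_i|\le w_iV$ for all $i\ge1$ satisfies $\operatorname{diam}\partial\mathcal E\le DV^{1/n}$.*

Both theorems follow from a density estimate for a larger class. A partition $\mathcal E$ of locally finite perimeter is *locally isoperimetric* if $P(\mathcal E;B)\le P(\mathcal E';B)$ whenever $B$ is a ball, $\mathcal E'$ agrees with $\mathcal E$ outside a compact subset of $B$, and $|E_i'\cap B|=|E_i\cap B|$ for all $i$. Minimal clusters are locally isoperimetric.

A partition is *$(a,\eta)$-flat in $B_R(y)$* if, for some label $b\ne a$ and some unit vector $\nu$,
$$\sum_{i\ge0}|(E_i\triangle F_i)\cap B_R(y)|^\alpha\le\eta R^{n-1},\tag{1.1}$$
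where $F_a=\{z:(z-y)\cdot\nu<0\}$, $F_b=\{z:(z-y)\cdot\nu>0\}$, and the other $F_i$ are empty.

**Theorem 3.** *There are $\eta_*,\theta_*,c_*>0$, depending only on $n$, with the following property. If a locally isoperimetric partition is $(a,\eta_*)$-flat in some ball of radius $R$, then*
$$|B_r(x)\setminus E_a|\ge\theta_*r^n\qquad\text{for all }x\in\mathbb R^n\setminus E_a^{(1)},\ 0<r\le c_*R .$$

The point $x$ may be arbitrarily far from the flat ball.

**Corollary 4.** *In every locally isoperimetric partition, all the sets $E_i^{(1)}$ are open, and $\mathcal H(\partial\mathcal E\cap\Omega)=P(\mathcal E;\Omega)$ for every open $\Omega$.*

### Method and credit

Almgren's argument deletes a small piece of a cluster and restores every volume at a cost linear in the deleted volume. With infinitely many chambers there is no uniform constant for this restoration.

We use instead an idea of Nardulli and Pratelli [10]. To prove that small finite minimal clusters in Riemannian manifolds are connected, they flatten part of the boundary of the largest component and attach the remaining volume to that wall. Here we cut out an arbitrary small piece of the partition and move it rigidly so that it straddles a flattened wall. Its internal interfaces are unchanged, and the part of the wall that it covers disappears.

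Minimality then gives a trace inequality on every hyperplane for the complement of a chamber. It remains to show that a very porous set cannot satisfy such an inequality, and we do this by an entropy estimate (Theorem 6). That estimate is inspired by the theorem of De Philippis and Rindler [4] that independent vector fields with measure divergence force absolute continuity. Entropy and Fisher information have been used for quantitative results of that kind by De Philippis, Gennaioli, Pigati and Rindler [3]. Our fields have a prescribed component only on average, and a stopping-time argument replaces independence. No result of [3, 4, 10] is used in the proofs.

## 2. Preliminaries

The letter $C$ denotes constants depending only on $n$, unless stated otherwise. We write $\omega_k$ for the volume of the unit ball of $\mathbb R^k$, and $\mathrm{Lip}_c$ for the compactly supported Lipschitz functions. We use the standard theory of sets of finite perimeter [2, 7], with reduced boundary $\partial^*E$ and $D1_E=-\nu_E|D1_E|$.

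Put $\Sigma(\mathcal E)=\mathbb R^n\setminus\bigcup_iE_i^{(1)}$. This set contains the essential boundary of every chamber. If $\mathcal E$ has locally finite perimeter, then $\mathcal H$-almost every point of $\Sigma(\mathcal E)$ lies in exactly two reduced boundaries [2, Theorem 4.17]. Together with Federer's criterion [5, 4.5.11], this shows that $\mathcal E$ has locally finite perimeter if and only if $\Sigma(\mathcal E)$ has locally finite $\mathcal H$-measure. In that case
$$P(\mathcal E;\Omega)=\mathcal H(\Sigma(\mathcal E)\cap\Omega).\tag{2.1}$$

For a ball or cube $B$, the relative isoperimetric inequality reads
$$|E\cap B|^\alpha\le CP(E;B)\qquad\text{if }|E\cap B|\le\tfrac34|B|.\tag{2.2}$$

Fix a label $a$. To *overlay* a partition $\mathcal G$ on $\mathcal E$ is to form the partition $\mathcal E'$ that agrees with $\mathcal E$ on $G_a$ and with $\mathcal G$ elsewhere. Directly from the definition of density,
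$$\Sigma(\mathcal E')\subset\Sigma(\mathcal G)\cup\big(\Sigma(\mathcal E)\cap G_a^{(1)}\big).\tag{2.3}$$

We use two facts about clusters with finitely many chambers in $\mathbb R^n$, $n\geq 2$: a minimal cluster exists for any prescribed volumes (Almgren [1]; [7, Theorem 29.1]), and every minimal cluster has connected boundary (Milman and Neeman [8, 9]).

**Lemma 5.** *Let $\mathcal E$ have locally finite perimeter, and let $E_a$ and its complement have positive measure. Let $\eta>0$.*

*(i) $\mathcal E$ is $(a,\eta)$-flat in some ball.*

*(ii) Let $\mathcal E^k$ be partitions with $E_i^k\to E_i$ in $L^1_{\rm loc}$ for all $i$, and $|E_i^k|\le w_i$ for $i\ge1$, where $\sum w_i^\alpha<\infty$. Then there is a fixed ball in which $\mathcal E^k$ is $(a,\eta)$-flat for all large $k$.*

*Proof.* For some $b\neq a$, the set $\partial^*E_a\cap\partial^*E_b$ has positive $\mathcal H$-measure. The Radon measure $\sum_{i\ne a,b}|D1_{E_i}|$ vanishes on this set. It therefore has $(n-1)$-dimensional density zero at some point $y$ of the set [2, Theorem 2.56].

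At $y$, the chambers $E_a,E_b$ blow up to complementary half-spaces. So the terms $i=a,b$ of (1.1) are $o(R^{n-1})$ as $R\to0$. By (2.2), so is the sum of the other terms. This proves (i). For (ii), apply (i) with $\eta/2$ and use dominated convergence in (1.1). ∎

## 3. Trace inequalities bound entropy

For a probability density $p$, write $\operatorname{Ent}(p)=\int p\log p$.

**Theorem 6.** *Let $K\ge1$, and let $p$ be a Borel probability density on $\mathbb R^n$ with finite first moment. Suppose that*
$$\int_H|f|\,p\,d\mathcal H\le K\int(|\nabla f|+|f|)\,p\,dx\tag{3.1}$$
*for every affine hyperplane $H$ and every $f\in \mathrm{Lip}_c$. Then $\operatorname{Ent}(p)\le C(n,K)$.*

We first prove a lemma on martingales.

**Lemma 7.** *Let $(\mathcal A_j)_{0\le j\le J}$ be a filtration, $(\beta_j)$ a bounded adapted $\mathbb R^n$-valued process, and $L\ge3$. Suppose that for every $k<J$ and every unit vector $e$ there is an $\mathbb R^n$-valued martingale $(m_j)_{k\le j\le J}$ with*
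$$|m_j|\le L,\qquad m_k\cdot e\ge3,\qquad \mathbb E\Big[\sum_{k\le j<J}(m_j\cdot\beta_j)^2\,\Big|\,\mathcal A_k\Big]\le L .\tag{3.2}$$
*Then $\mathbb E\sum_{j<J}|\beta_j|^2\le C(n,L)$.*

*Proof.* The hypothesis extends to a stopping time $\sigma$ in place of $k$ and an $\mathcal A_\sigma$-measurable $e$, on the event $\{\sigma<J\}$, with $2$ in place of $3$. To see this, approximate $e$ by an element of a finite $1/L$-net of the sphere. Then select the martingale according to that element and the value of $\sigma$.

We prove the following claim by induction on $d$. There is $C_d=C_d(L)$ such that, for all stopping times $\sigma\le\tau\le J$ and every $\mathcal A_\sigma$-measurable $d$-dimensional subspace $W$,
$$\mathbb E\sum_{\sigma\le j<\tau}|\beta_j|^2\le C_d\Big(\mathbb P(\sigma<\tau)+\mathbb E\sum_{\sigma\le j<\tau}\operatorname{dist}(\beta_j,W)^2\Big).\tag{3.3}$$
The case $d=0$ holds with $C_0=1$, and the case $d=n$ gives the lemma. Let $d\ge1$, and choose an $\mathcal A_\sigma$-measurable unit vector $e\in W$.

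*Runs.* We divide $[\sigma,J)$ into runs, the first starting at $\sigma$. When a run starts at a time $\rho<J$, take a martingale as above with $m_\rho\cdot e\ge2$. Let $\rho'$ be the first $j>\rho$ with $m_j\cdot e<1$, or $J$ if there is none. Set $z_j=m_j$ for $\rho\le j<\rho'$. If $\rho'<J$, start a new run at $\rho'$.

Optional stopping gives
$$2\le\mathbb E[m_{\rho'}\cdot e\mid\mathcal A_\rho]\le1+L\,\mathbb P(\rho'=J\mid\mathcal A_\rho).$$
So each run is the last with conditional probability at least $1/L$. Given $\mathcal A_\sigma$, the expected number of runs is therefore at most $L$. Hence
$$|z_j|\le L,\qquad z_j\cdot e\ge1,\qquad\mathbb E\Big[\sum_{\sigma\le j<J}(z_j\cdot\beta_j)^2\,\Big|\,\mathcal A_\sigma\Big]\le L^2.\tag{3.4}$$

*Blocks.* Let $\gamma^2=1/(6C_{d-1})$. Divide each run into blocks, starting a new block as soon as $z_j$ differs by more than $\gamma$ from its value at the start of the current block. By orthogonality of martingale increments, a run contains at most $1+L^2/\gamma^2$ blocks in conditional expectation.

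Let $\rho_0=\sigma,\rho_1,\dots$ be the starting times of all the blocks, with $\rho_l=J$ once the blocks are exhausted. Since $\{\sigma<\tau\}\in\mathcal A_\sigma$,
$$\sum_l\mathbb P(\rho_l<\tau)\le L(1+L^2/\gamma^2)\,\mathbb P(\sigma<\tau).\tag{3.5}$$

On $\{\rho_l<\tau\}$ put $W_l=W\cap z_{\rho_l}^\perp$. Elsewhere let $W_l$ be a fixed $(d-1)$-dimensional subspace. The projection $\pi_Wz_{\rho_l}$ has length at least $1$ by (3.4). So $\dim W_l=d-1$, and for $j<\tau$ in the $l$-th block,
$$\begin{aligned}\operatorname{dist}(\beta_j,W_l)&\le\operatorname{dist}(\beta_j,W)+|\pi_W\beta_j\cdot z_{\rho_l}|\\&\le(1+L)\operatorname{dist}(\beta_j,W)+|z_j\cdot\beta_j|+\gamma|\beta_j|.\end{aligned}$$

Apply the induction hypothesis to $\rho_l\wedge\tau$, $\rho_{l+1}\wedge\tau$ and $W_l$, and sum over $l$. Let $S$ and $S'$ be the expectations on the left and right of (3.3). By (3.4) and (3.5),
$$S\le C_{d-1}\Big(\big(L+L^3/\gamma^2+3L^2\big)\mathbb P(\sigma<\tau)+3(1+L)^2S'+3\gamma^2S\Big).$$
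Since $3\gamma^2C_{d-1}=\frac12$ and $S<\infty$, the last term can be absorbed. This proves (3.3). ∎

*Proof of Theorem 6.*

**Step 1: smoothing.** Let $\kappa$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$, so that $|\nabla\kappa|\le\kappa$. Put $s_j=2^{-j}$ and $\kappa_j(x)=s_j^{-n}\kappa(x/s_j)$.

Take independent random vectors $Z,\zeta_0,\zeta_1,\dots$, where $Z$ has density $p$ and each $\zeta_i$ has density $\kappa$. Set
$$Y_j=Z+\sum_{i\ge j}s_i\zeta_i,$$
and let $\mathcal A_j$ be generated by $Y_0,\dots,Y_j$. Let $\psi_j=\kappa_j*\psi_{j+1}$ be the density of $Y_j-Z$, and $u_j=p*\psi_j$ the density of $Y_j$. These functions are positive, bounded and $C^1$, with
$$|\nabla\psi_j|\le\psi_j/s_j,\qquad|\nabla u_j|\le u_j/s_j.\tag{3.6}$$
Define $\beta_j=s_j\nabla\log u_j(Y_j)$, so that $|\beta_j|\le1$.

**Step 2: vector fields.** We claim that there is $L_0=L_0(n,K)\geq 1$ such that, for every $k\ge0$ and every unit vector $e$, some vector field $X$ satisfies
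$$|X|\le L_0,\qquad|\operatorname{div}(Xp)|\le L_0\,p/s_k,\qquad\big((Xp)*\psi_k\big)\cdot e\ge3u_k.\tag{3.7}$$
The divergence is taken in the sense of distributions.

Write $s=s_k$ and $N=\lceil80K\rceil$. Fix $g\in C_c^\infty(-1,1)$ with $0\le g\le1$ and $\sum_{l\in\mathbb Z}g(t-l)^2=1$. Put
$$g_l(x)=\sum_{i\in\mathbb Z}g\big(Nx\cdot e/s-l-Ni\big),\qquad l=1,\dots,N.$$
Then $\sum_l g_l^2=1$, and each point lies in the support of at most two $g_l$.

The function $g_l$ is supported in parallel slabs of thickness $2s/N$, repeated with period $s$. Choose functions $0\le\chi_i\le1$, equal to $1$ on the $i$-th slab, with essentially disjoint supports and $|\nabla\chi_i|\le4/s$. Apply (3.1) to $\chi_if$ on each hyperplane of the $i$-th slab, integrate across the slab, and sum over $i$. Since $s\leq1$, this gives
$$\int g_l|f|\,p\le\frac{10K}N\int(s|\nabla f|+|f|)\,p .$$
By the Hahn–Banach theorem in $L^1(p\,dx;\mathbb R^n\times\mathbb R)$, there are a field $\xi_l$ and a function $h_l$, both bounded by $10K/N$, such that
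$$\int g_lf\,p=\int(s\,\xi_l\cdot\nabla f+h_lf)\,p\tag{3.8}$$
for all $f\in\mathrm{Lip}_c$. By a cutoff argument, (3.8) holds for all bounded Lipschitz $f$. It says that $s\operatorname{div}(\xi_lp)=(h_l-g_l)p$.

Let $X_0=\sum_ls(\partial_eg_l)\xi_l$. Then $|X_0|\le C(K)$, and the product rule gives $|\operatorname{div}(X_0p)|\le C(K)p/s$. For bounded Lipschitz $\phi$, take $f=g_l\phi$ in (3.8) and sum over $l$:
$$\Big|\int(1-X_0\cdot e)\,\phi\,p\Big|\le\frac{20K}N\int(s|\nabla\phi|+|\phi|)\,p .$$
For $\phi=\psi_k(y-\cdot)$, the right side is at most $u_k(y)/2$ by (3.6). Thus $X=6X_0$ satisfies (3.7).

**Step 3: martingales.** For this $X$ and $j\ge k$, put $M_j=((Xp)*\psi_j)/u_j$ and $m_j=M_j(Y_j)$. The $\sigma$-algebra $\mathcal A_j$ is generated by $Y_j$ and $\zeta_0,\dots,\zeta_{j-1}$, and the latter variables are independent of $(Z,Y_j,Y_{j+1})$. Hence $m_j=\mathbb E[X(Z)\mid\mathcal A_j]$. This is a martingale with $|m_j|\le L_0$ and $m_k\cdot e\ge3$.

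From $u_j=\kappa_j*u_{j+1}$ and $u_jM_j=\kappa_j*(u_{j+1}M_{j+1})$ we get
$$\operatorname{div}(u_jM_j)(y)-M_j(y)\cdot\nabla u_j(y)=\int\nabla\kappa_j(y-y')\cdot\big(M_{j+1}(y')-M_j(y)\big)u_{j+1}(y')\,dy'.$$
We have $|\operatorname{div}(u_jM_j)|\le L_0u_j/s_k$ and $|\nabla\kappa_j|\le\kappa_j/s_j$. Given $\mathcal A_j$, with $Y_j=y$, the conditional density of $Y_{j+1}$ is $\kappa_j(y-y')u_{j+1}(y')/u_j(y)$. Multiplying the identity by $s_j/u_j(y)$ therefore gives
$$|m_j\cdot\beta_j|\le L_02^{k-j}+\mathbb E\big[|m_{j+1}-m_j|\,\big|\,\mathcal A_j\big].$$
Square this and sum over $j\geq k$. Jensen's inequality and orthogonality of increments give (3.2) with $L=5L_0^2$, for every $J$. By Lemma 7,
$$\sum_{j\ge0}s_j^2\int\frac{|\nabla u_j|^2}{u_j}=\sum_{j\ge0}\mathbb E|\beta_j|^2\le C(n,K).\tag{3.9}$$

**Step 4: entropy.** Write $u=u_{j+1}$ and $u^\zeta=u(\cdot-s_j\zeta)$, so that $u_j=\int u^\zeta\kappa(\zeta)\,d\zeta$. The integrals below are finite, because these densities have finite first moments and Lipschitz logarithms. Relative entropy is nonnegative, so $\operatorname{Ent}(u_j)\ge\int u_j\log u$ and $\int u\log(u/u^\zeta)\ge0$. Therefore
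$$\operatorname{Ent}(u_{j+1})-\operatorname{Ent}(u_j)\le\int\kappa(\zeta)\int(u^\zeta-u)\log\frac{u^\zeta}u\,dx\,d\zeta .$$
For $x,y>0$, the inequality $\coth t\le1+1/t$ for $t>0$ gives
$$(x-y)\log(x/y)\le\big(4+|\log(x/y)|\big)(\sqrt x-\sqrt y)^2.$$
Moreover, $|\log(u^\zeta/u)|\le2|\zeta|$ by (3.6), and
$$\int\big(\sqrt{u^\zeta}-\sqrt u\big)^2\le s_j^2|\zeta|^2\int|\nabla\sqrt u|^2=|\zeta|^2\,\mathbb E|\beta_{j+1}|^2.$$
Thus $\operatorname{Ent}(u_{j+1})-\operatorname{Ent}(u_j)\le C\,\mathbb E|\beta_{j+1}|^2$. Since $\operatorname{Ent}(u_0)\le\log\|\kappa\|_\infty$, estimate (3.9) gives $\operatorname{Ent}(u_j)\le C(n,K)$ for all $j$.

Finally, $u_j\to p$ in $L^1$. Also $\int u_j\log\kappa\to\int p\log\kappa$, since $\mathbb E|Y_j-Z|\to0$. Fatou's lemma, applied along a subsequence to the nonnegative functions $u_j\log(u_j/\kappa)-u_j+\kappa$, gives $\operatorname{Ent}(p)\le C(n,K)$. ∎

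## 4. Moving a piece onto a wall

In this section $\mathcal E$ is locally isoperimetric and $(a,\eta)$-flat in $B_1=B_1(0)$, with $b,\nu,F_i$ as in (1.1). Put $U=E_a^{(0)}$, which agrees almost everywhere with $\mathbb R^n\setminus E_a$. Define the nonnegative measure
$$\lambda=\sum_i|D1_{E_i}|+\nu\cdot D1_{E_a}-\nu\cdot D1_{E_b}.$$
It satisfies
$$\lambda\ge\tfrac12|\nu_{E_a}-\nu|^2\,|D1_{E_a}|+\sum_{i\ne a,b}|D1_{E_i}|.\tag{4.1}$$

**Lemma 8.** *There is $\eta_0(n)\in(0,1/8)$ such that the following holds if $\eta\le\eta_0$. Let $A$ be an open set, possibly empty, with $\overline A\cap\overline{B_1}=\emptyset$ and $d=\operatorname{diam}A\le\eta_0$. Then, for every affine hyperplane $H$,*
$$\tfrac12\lambda(B_{1/2})+\mathcal H(H\cap A\cap U)\le2\,\mathcal H(\partial A\setminus E_a^{(1)})+C(\eta+d^n).\tag{4.2}$$

*Proof.* Put $\Gamma=\partial A\setminus E_a^{(1)}$. We may assume that $\mathcal H(\Gamma)<\infty$, and that $A$ either is empty or meets $H$. We build a competitor in three steps, computing perimeters by (2.1).

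**Step 1: flatten the wall.** Let
$$S=B_1\setminus\big((E_a^{(1)}\cap F_a)\cup(E_b^{(1)}\cap F_b)\big).$$
Then $|S|\le\eta$ by (1.1). Choose $s\in(\frac12,1)$ such that $\mathcal H(S\cap\partial B_s)\le3\eta$ and the Gauss–Green formula
$$D1_{E_i}(B_s)=\int_{E_i^{(1)}\cap\partial B_s}\frac zs\,d\mathcal H(z)$$
holds for $i=a,b$. Comparing with the same formula for $F_a$ and $F_b$ gives
$$\lambda(B_s)\le2P(\mathcal E;B_s)-2\omega_{n-1}s^{n-1}+6\eta .$$
Replace $\mathcal E$ by $(F_i)$ inside $B_s$. The new interfaces on $\partial B_s$ lie in $S$. So the change in perimeter is at most
$$\omega_{n-1}s^{n-1}+3\eta-P(\mathcal E;B_s)\le6\eta-\tfrac12\lambda(B_{1/2}).\tag{4.3}$$

**Step 2: move the piece.** Skip this step if $A=\emptyset$. Let $\mathcal G$ be the partition that agrees with $\mathcal E$ in $A$ and has label $a$ elsewhere. Then $\Sigma(\mathcal G)\subset(\Sigma(\mathcal E)\cap A)\cup\Gamma$, so
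$$P(\mathcal G)\le P(\mathcal E;A)+\mathcal H(\Gamma).$$
In the current partition, give all of $A$ the label $a$. This changes the perimeter by at most $\mathcal H(\Gamma)-P(\mathcal E;A)$.

Let $T$ be an isometry taking $H$ to $\nu^\perp$ and a point of $H\cap A$ to $0$. Then $T(\overline A)\subset B_{1/8}$. Overlay $T\mathcal G$ on the current partition. The set $T(H\cap A\cap U)$ is part of the flat interface, and $TG_a$ has density $0$ at each of its points. By (2.3), the overlay changes the perimeter by at most $P(\mathcal G)-\mathcal H(H\cap A\cap U)$. The total change in this step is at most
$$2\,\mathcal H(\Gamma)-\mathcal H(H\cap A\cap U).\tag{4.4}$$

**Step 3: restore the volumes.** For $i\ne a,b$, Step 2 preserved the volume of chamber $i$, while Step 1 removed the volume $t_i=|E_i\cap B_s|$. By (1.1), $\sum t_i\le\sum t_i^\alpha\le\eta$.

Fix a closed cube $Q\subset F_a\cap(B_{1/2}\setminus\overline{B_{1/4}})$ whose size depends only on $n$. If $\eta_0$ is small, $Q$ contains disjoint open cubes $Q_i$ of volumes $t_i$. Indeed, round each positive side length up to that of a dyadic subcube of $Q$, and place these subcubes in decreasing order of size. This is possible because their total volume is at most $2^n\eta\le|Q|$.

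Give $Q_i$ the label $i$. This is the overlay of a partition of perimeter at most $\sum P(Q_i)=2n\sum t_i^\alpha$, so it costs at most $2n\eta$.

Now, in a large ball containing all the modifications, only chambers $a$ and $b$ can have the wrong volume. Their errors are opposite, and of size at most $C(\eta+d^n)$. Fix a closed $(n-1)$-disc in $\nu^\perp\cap(B_{1/2}\setminus\overline{B_{1/4}})$ whose radius depends only on $n$. Correct the errors by transferring from one of these two chambers to the other a right cylinder over this disc, of height at most $C(\eta+d^n)$.

For small $\eta_0$, the cylinder stays in the annulus and misses $Q$. Its top replaces its base as an interface. So the cost is its lateral area, which is at most $C(\eta+d^n)$.

The resulting partition is an admissible competitor, so the total change in perimeter is nonnegative. With (4.3) and (4.4), this gives (4.2). ∎

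Next we show that one flat ball yields flat balls at every smaller scale.

**Lemma 9.** *For each $\eta'>0$ the following holds if $\eta$ is small enough, depending on $n$ and $\eta'$. There are points $y_1,y_2$ with $|y_1-y_2|\ge1/8$ such that $\mathcal E$ is $(a,\eta')$-flat in $B_r(y_1)$ and in $B_r(y_2)$ for every $0<r\le1/4$.*

*Proof.* Lemma 8 with $A=\emptyset$ gives $\lambda(B_{1/2})\le C\eta$. Let $\delta>0$, to be chosen depending on $n$ and $\eta'$. Call $y\in B_{1/4}$ *good* if $\lambda(B_r(y))\le\delta r^{n-1}$ for all $r\le1/4$. By Vitali's covering lemma, the projection onto $\nu^\perp$ of the other points of $B_{1/4}$ has $\mathcal H$-measure at most $C\eta/\delta$.

For $z\in\nu^\perp\cap B_{1/8}$, consider the segment $\{z+t\nu:|t|<1/8\}\subset B_{1/4}$. By slicing [2, §3.11], $1_{E_a}$ is essentially constant on almost every such segment that misses $\partial^*E_a$. A segment on which $1_{E_a}$ is constant meets $E_a\triangle F_a$ in length $1/8$. So the corresponding points $z$ have measure at most $8\eta$.

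Thus, if $\eta$ is small in terms of $n$ and $\delta$, there are two good points of $\partial^*E_a$ at distance at least $1/8$.

Let $y$ be either of them. Translate $y$ to $0$, and let $F_a,F_b$ now be the half-spaces through this point, with the same $\nu$. Put
$$g(r)=r^{-n}|(E_a\triangle F_a)\cap B_r|.$$
Fix $\gamma\in(0,\omega_n/4)$. We claim that $g\le\gamma$ on $(0,1/4]$ if $\delta$ is small in terms of $n$ and $\gamma$.

By (4.1) and De Giorgi's blow-up theorem, $|\nu_{E_a}(0)-\nu|^2\le C\delta$. Hence $g(0+)<\gamma$ for small $\delta$. Suppose the claim fails along a sequence $\delta_k\to0$. Rescale so that the first radius with $g=\gamma$ becomes $1$. We obtain sets $G_k$, with corresponding functions $g_k$, such that
$$g_k\le\gamma\ \text{ on }(0,1],\qquad g_k(1)=\gamma,\qquad\int_{B_1}(1-\nu\cdot\nu_{G_k})\,d|D1_{G_k}|\le\delta_k .$$
In particular $P(G_k;B_1)\le\delta_k+|D1_{G_k}(B_1)|\le\delta_k+n\omega_n$. By Cauchy–Schwarz, $D1_{G_k}+\nu|D1_{G_k}|\to0$ in total variation on $B_1$.

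A subsequence therefore converges in $L^1(B_1)$ to a set $G$ with $D1_G=-\nu\mu$ for a measure $\mu\ge0$. So $G=\{z\cdot\nu<t\}$ in $B_1$, for some $t\in[-1,1]$. The function $g$ of this set satisfies $g\le\gamma$ and $g(1)=\gamma$. The equality forces $t\ne0$. But then $g(r)=\omega_n/2>\gamma$ for $r<|t|$. This contradiction proves the claim.

By the claim, each chamber other than $E_a$ fills at most $3/4$ of $B_r$. Then (2.2) and (4.1) give
$$\sum_{i\ne a,b}|E_i\cap B_r|^\alpha\le C\delta r^{n-1}.$$
Also $E_b\triangle F_b\subset(E_a\triangle F_a)\cup\bigcup_{i\ne a,b}E_i$ up to a null set. Since $t\mapsto t^\alpha$ is subadditive, the sum in (1.1) for $B_r$ is at most $2(\gamma^\alpha+C\delta)r^{n-1}$. Choose $\gamma$, then $\delta$, then $\eta$ sufficiently small. ∎

**Proposition 10.** *For each $\varepsilon\in(0,1)$ there are $\eta_1,r_0>0$, depending only on $n$ and $\varepsilon$, such that the following holds if $\eta\le\eta_1$. The weight $q=1_U+\varepsilon$ satisfies*
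$$\int_H|f|\,q\,d\mathcal H\le C\int\big(|\nabla f|+|f|/r_0\big)\,q\,dx\tag{4.5}$$
*for every affine hyperplane $H$ and every $f\in\mathrm{Lip}_c$. The constant $C$ depends only on $n$.*

*Proof.* Let $\delta\in(0,1/2)$, to be chosen depending on $n$ and $\varepsilon$.

**Step 1: sets of small diameter.** Choose $t\in(0,\eta_0]$ with $2Ct\le\delta$, where $C$ is the constant in (4.2). Let $\eta_1$ be given by Lemma 9 with $\eta'=t^n$.

Let $A$ be any nonempty open set of diameter $d\le t/32$, and put $R=d/t\le1/32$. Then $\overline A$ misses at least one of $\overline{B_R(y_1)}$ and $\overline{B_R(y_2)}$. Apply Lemma 8, rescaled to that ball. The error term is $C(t^nR^{n-1}+d^n/R)=2Ct\,d^{n-1}$, so
$$\mathcal H(H\cap A\cap U)\le2\,\mathcal H(\partial A\setminus E_a^{(1)})+\delta(\operatorname{diam}A)^{n-1}.\tag{4.6}$$

**Step 2: from diameter to perimeter.** We use the covering argument behind Gustin's boxing inequality [6]. Let $A$ be a bounded open set with smooth boundary and $|A|\le\delta\omega_n(t/256)^n$.

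For $x\in\overline A$, let $r_x$ be the largest radius with $|A\cap B_{r_x}(x)|=\delta\omega_nr_x^n$. Then $r_x\le t/256$, and $A$ fills less than the fraction $\delta$ of every larger ball centred at $x$. Among the balls $B_{r_x}(x)$, choose finitely many disjoint ones $B_{r_l}(x_l)$ whose triples cover $\overline A$. By (2.2),
$$\sum_lr_l^{n-1}\le C\delta^{-\alpha}P(A).\tag{4.7}$$
Since $|\overline A\cap B_{4r_l}(x_l)|\le C\delta r_l^n$, there is an open ball $B^l$ centred at $x_l$, with radius in $(3r_l,4r_l)$, such that $\mathcal H(\overline A\cap\partial B^l)\le C\delta r_l^{n-1}$.

Put $A_l=(A\cap B^l)\setminus\bigcup_{m<l}\overline{B^m}$. These open sets have diameter at most $8r_l\le t/32$, and they cover $\mathcal H$-almost all of $H\cap A$. Their boundaries lie in $\partial A\cup\bigcup_m(\overline A\cap\partial B^m)$.

A point on none of the spheres $\partial B^m$ lies in at most one $\overline{A_l}$. A point on exactly one sphere lies in at most two. The remaining points form an $\mathcal H$-null set. Summing (4.6) over the $A_l$ and using (4.7), we get
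$$\mathcal H(H\cap A\cap U)\le2\,\mathcal H(\partial A\setminus E_a^{(1)})+C\delta^{1/n}P(A).\tag{4.8}$$
Fix $\delta$ so that $C\delta^{1/n}\le\varepsilon$. Choose $r_0$ so that balls of radius $r_0$ satisfy the volume bound imposed on $A$.

**Step 3: functions.** Let $f$ be smooth and supported in a ball of radius $r_0$. By Sard's theorem, (4.8) applies to almost every set $\{|f|>h\}$, $h>0$. The coarea formula gives
$$\int_{H\cap U}|f|\,d\mathcal H\le2\int_U|\nabla f|+\varepsilon\int|\nabla f|.$$
Add $\varepsilon$ times the elementary inequality $\int_H|f|\,d\mathcal H\le\int|\nabla f|$. This gives
$$\int_H|f|\,q\,d\mathcal H\le2\int|\nabla f|\,q.$$
A partition of unity at scale $r_0$ now gives (4.5) for $f\in C_c^\infty$. Since $q$ is bounded, mollification extends it to $\mathrm{Lip}_c$. ∎

## 5. The density estimate

*Proof of Theorem 3.* Translate and rescale so that the flat ball is $B_1$. Let $I=\int e^{-|z|}dz$, and note that $\int|z|e^{-|z|}dz=nI$.

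Let $0<\theta<\min(1,I)$, to be chosen depending only on $n$. Apply Proposition 10 with $\varepsilon=\theta^2$, and set $\eta_*=\eta_1$. For $x\in U=E_a^{(0)}$, define
$$\Phi(r)=\int1_U(x+rz)\,e^{-|z|}\,dz=r^{-n}\int_Ue^{-|y-x|/r}\,dy.$$
This function is smooth for $r>0$, and $\Phi(0+)=I$. We claim that $\Phi>\theta$ on $(0,r_0]$.

Otherwise, let $r\le r_0$ be the first radius with $\Phi(r)=\theta$. Then
$$0\ge r\Phi'(r)=\int1_U(x+rz)\,(|z|-n)\,e^{-|z|}\,dz .$$
Hence the probability density
$$p(z)=S^{-1}q(x+rz)\,e^{-|z|},\qquad S=\theta+\varepsilon I,$$
satisfies $\int|z|\,p\le n$. Apply (4.5) to $y\mapsto f((y-x)/r)\,e^{-|y-x|/r}$. Since $r\le r_0$, this shows that $p$ satisfies (3.1) with $K$ depending only on $n$. So Theorem 6 gives $\operatorname{Ent}(p)\le C(n)$, independently of $\theta$.

On the other hand, $q$ takes only the values $\varepsilon$ and $1+\varepsilon$, so $q\log q\ge\varepsilon\log\varepsilon$. Therefore
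$$\operatorname{Ent}(p)\ge-\log S-n-\frac{I\varepsilon\log(1/\varepsilon)}S\ge\log\frac1{\theta+I\theta^2}-n-2I\theta\log\frac1\theta .$$
The right side tends to $+\infty$ as $\theta\to0$. Fixing $\theta=\theta(n)$ small gives a contradiction and proves the claim.

Choose $\Lambda=\Lambda(n)\ge1$ with $\int_{|z|>\Lambda}e^{-|z|}dz\le\theta/2$. The claim gives $|U\cap B_{\Lambda r}(x)|\ge\theta r^n/2$ for $r\le r_0$. This is the required estimate for $x\in U$, with $c_*=r_0$ and $\theta_*=\theta/(2\Lambda^n)$. By continuity it holds for all $x\in\overline U$, and $\overline U$ contains $\mathbb R^n\setminus E_a^{(1)}$. ∎

*Proof of Corollary 4.* If $E_a$ or its complement is null, then $E_a^{(1)}$ is empty or all of $\mathbb R^n$. Otherwise Theorem 3 applies, by Lemma 5(i). Its estimate passes to the closure of $\mathbb R^n\setminus E_a^{(1)}$, and it fails for small $r$ at each point of $E_a^{(1)}$. So $E_a^{(1)}$ is open. It follows that $\partial\mathcal E=\Sigma(\mathcal E)$, and (2.1) completes the proof. ∎

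## 6. Boundedness and existence

*Proof of Theorem 1(b).* By Corollary 4, only boundedness remains. Lemma 5(i) and Theorem 3, with $a=0$, give $r>0$ such that $|B_r(x)\setminus E_0|\ge\theta_*r^n$ for all $x\notin E_0^{(1)}$. The total volume is finite, so every $2r$-separated set of such points is finite. Hence $\mathbb R^n\setminus E_0^{(1)}$ is bounded. ∎

*Proof of Theorem 2.* By scaling, take $V=1$. Suppose that $\mathcal E^k$ are clusters as in the statement with $\operatorname{diam}\partial\mathcal E^k\to\infty$. Comparison with disjoint balls gives $P(\mathcal E^k)\le C\sum w_i^\alpha$.

Let $\mu_k$ be the largest value of $|Q\setminus E_0^k|$ over the cubes $Q$ of the unit lattice. If $\mu_k\le3/4$, summing (2.2) over these cubes gives $1\le C\mu_k^{1/n}P(E_0^k)$. So $\inf_k\mu_k>0$. Translate so that each maximum is attained at the same cube.

By $BV$ compactness, along a subsequence $E_i^k\to E_i$ in $L^1_{\rm loc}$ for every $i\ge0$. Since $\sum w_i<\infty$, the limit $\mathcal E$ is a partition. It has finite perimeter, and $0<|\mathbb R^n\setminus E_0|\le1$.

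Lemma 5(ii) and Theorem 3 give $r>0$, independent of $k$, such that for all large $k$,
$$|B_r(x)\setminus E_0^k|\ge\theta_*r^n\qquad\text{for every }x\in\partial\mathcal E^k=\Sigma(\mathcal E^k).$$
A maximal $2r$-separated subset of $\partial\mathcal E^k$ thus has at most $(\theta_*r^n)^{-1}$ points. The balls of radius $2r$ about these points cover $\partial\mathcal E^k$, which is connected [8, 9]. So $\operatorname{diam}\partial\mathcal E^k\le4r(\theta_*r^n)^{-1}$, a contradiction. ∎

*Proof of Theorem 1(a).* We may assume $v_1>0$. Let $\mathcal E^k$ be a minimal cluster with volumes $(v_1,\dots,v_k,0,0,\dots)$, given by Almgren's theorem.

Let $\mathcal G$ be any cluster of finite perimeter with volumes $(v_i)$. Merging its chambers $i>k$ into the exterior does not enlarge $\Sigma(\mathcal G)$. Hence
$$P(\mathcal E^k)\le P(\mathcal G).\tag{6.1}$$

Apply Theorem 2 with $w_i=v_i/v_1$. After translations, all the sets $\partial\mathcal E^k$ lie in one closed ball $B$. The complement of $B$ is connected and has infinite volume, so it is essentially contained in $E_0^k$.

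By (6.1) and $BV$ compactness, along a subsequence $|E_i^k\triangle E_i|\to0$ for every $i\ge0$. Since $\sum v_i<\infty$, the limit $\mathcal E$ is a cluster, and $|E_i|=v_i$ for all $i\geq1$. Lower semicontinuity, Fatou's lemma and (6.1) give
$$P(\mathcal E)\le\liminf_k P(\mathcal E^k)\le P(\mathcal G).$$
So $\mathcal E$ is minimal.

To prove that $\partial\mathcal E$ is connected, we show that $\partial\mathcal E^k\to\partial\mathcal E$ in the Hausdorff distance. All these sets lie in $B$, so the following two statements suffice.

1. *If $x\notin\partial\mathcal E$, a fixed neighbourhood of $x$ misses $\partial\mathcal E^k$ for large $k$.* We have $B_{2r}(x)\subset E_a^{(1)}$ for some $a$ and all small $r$. By Lemma 5(ii), Theorem 3 applies to $\mathcal E^k$ and this label with a fixed $R$, for all large $k$. Fix such an $r\le c_*R$. For large $k$ we have $|B_{2r}(x)\setminus E_a^k|<\theta_*r^n$, and hence $B_r(x)\subset(E_a^k)^{(1)}$.

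2. *If $x\in\partial\mathcal E$, every ball $B_r(x)$ meets $\partial\mathcal E^k$ for large $k$.* Otherwise, along a subsequence, $B_r(x)$ is essentially contained in a single chamber of $\mathcal E^k$. Since $v_i\to0$, only finitely many labels are possible. Passing to the limit, $B_r(x)$ is essentially contained in a single chamber of $\mathcal E$, a contradiction.

A Hausdorff limit of connected compact sets is connected, so $\partial\mathcal E$ is connected. ∎

**Scope.** The proof uses rotations in Lemma 8, so it does not cover anisotropic perimeters. We do not claim that the interfaces of an infinite minimal cluster are smooth, or that every infinite minimizer has connected boundary.
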